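\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}

\title{Elementary Characterizations of the Planar Functions\\ of Chen and Mesnager}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} Chen and Mesnager determined all planar functions $\Tr(ax^{q+1})+\ell(x^2)$ on $\mathbb F_{q^3}$ by means of the Weil bound for singular curves and a theorem on elements with prescribed trace and norm. We give a short proof that needs neither. It rests on the fact that the values of a permutation of $\mathbb F_q$ add up to zero, and on the pigeonhole principle. By comparing single coefficients, we also remove the character sums from their characterization of a family on $\mathbb F_{q^2}$, and prove that no such planar function exists on $\mathbb F_{q^n}$ for $n\ge4$, as they expected.

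\section{Introduction}

Let $q$ be a power of an odd prime. A function $f$ on $\mathbb F_{q^n}$ is planar if each difference $f(x+c)-f(x)$ with $c\ne0$ is a bijection. Dembowski and Ostrom (\cite{do}) introduced these functions to construct projective planes. Under the name of perfect nonlinear functions, they are also used in cryptography and coding theory (see the survey \cite{pott}). For recent work on small extension degrees, see \cite{cx,gmqt}.

Chen and Mesnager (\cite{cm}) studied the functions $\Tr(ax^{q+1})+\ell(x^2)$, with $a\ne0$ and $\ell$ linearized. Their main theorem is a complete characterization of the planar ones for $n=3$ (\cite[Theorem 9]{cm}). Its proof, whose key step also appears in \cite[Proposition 3]{cm2}, is the only one we know of. It has the following ingredients:
\begin{itemize}
\item a Dickson determinant, which turns the problem into a cubic equation;
\item in one case, Moisio's theorem on elements with prescribed trace and norm (\cite{moisio});
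\item in the other case, a proof by valuations that a plane cubic is absolutely irreducible, followed by the Weil bound for possibly singular curves (\cite{ap}).
\end{itemize}

The purpose of this paper is to prove the same statement, Theorem \ref{main} below, with none of these. The problem reduces to the equation $\Tr(x)\Tr(u/x)=t$. For suitable $x$, the left side is a difference quotient of a function on $\mathbb F_q$. An equation without solutions therefore produces a family of permutations of $\mathbb F_q$, and adding up their values gives $u\in\mathbb F_q$. The pigeonhole principle then gives $u=t$.

Several ideas come from earlier work. Sheekey, Van de Voorde and Voloch (\cite{svv}) studied products of two elements with prescribed traces, related them to planar functions, and proved the ``if'' part of Lemma \ref{product}. Hou (\cite{hou}) tested rational functions of the same shape as our permutations by computing their power sums with a formula of Carlitz; our summation is a cubic analogue of \cite[Lemma 3.2]{hou}. Finding an irreducible cubic in a pencil by counting roots is a standard device, and the possibility of scaling away $a$ is noted for a subfamily in \cite[Section 4.3]{boom}. Our contribution is the passage from the product equation to a whole family of permutations, which makes the first power sum sufficient.

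Section \ref{low} treats $n=2$ and $n=3$. The proof of the main theorem consists of its opening paragraph and Section \ref{cubic}, and uses nothing else. The remaining parts deal with two other results that are proved in \cite{cm} by bounds of Weil type. Section \ref{quadratic} reproves \cite[Theorem 4]{cm}. Section \ref{high} extends \cite[Corollary 12]{cm}, which assumes $n\ge5$ and restricts $a$ when $n$ is even, to all $n\ge4$ and all $a\ne0$.

Throughout, $q=p^m$ with $p$ an odd prime, and $\Tr$ and $\N$ are the trace and the norm of $\mathbb F_{q^n}/\mathbb F_q$. A linearized polynomial has the form $\sum_ib_ix^{p^i}$, so it is only assumed to be linear over $\mathbb F_p$. In Sections \ref{quadratic} and \ref{high} we compare coefficients on a multiplicative group $G$ of order $M$. This means reducing exponents modulo $M$ and using that two polynomials of degree less than $M$ which agree on $G$ are equal.

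\section{Planar Functions on Extensions of Low Degree}\label{low}

Let $f(x)=\Tr(ax^{q+1})+\ell(x^2)$, where $a\in\mathbb F_{q^n}^*$ and $\ell$ is a linearized polynomial over $\mathbb F_{q^n}$. The expression $f(x+y)-f(x)-f(y)$ is additive in $x$, so $f$ is planar exactly when
\begin{equation}\label{criterion}
\Tr(ax^qy+axy^q)+2\ell(xy)\ne0\qquad\text{for all }x,y\in\mathbb F_{q^n}^*.
\end{equation}
As in \cite{cm}, we put $u=xy$ and note that \eqref{criterion} can fail only if $\ell(u)\in\mathbb F_q$. The preimage $\ell^{-1}(\mathbb F_q)$ is the kernel of an additive map from $\mathbb F_{q^n}$ to a quotient group of order $q^{n-1}$. Hence every linearized $\ell$ satisfies
\begin{equation}\label{size}
|\ell^{-1}(\mathbb F_q)|\ge q.
\end{equation}

\subsection{Quadratic Extensions}\label{quadratic}

Let $n=2$. The character sums of \cite{cm} serve to establish the following lemma, which we prove directly.

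\begin{lemma}\label{squares}
Let $\delta\in\mathbb F_q^*$ and $0<k<m$. Then $w^{2p^k}-\delta w^2$ is a nonzero square in $\mathbb F_q$ for every $w\in\mathbb F_q^*$ if and only if $m=2k$, $p^k\equiv1\pmod4$ and $\delta^{(p^k+1)/2}=-1$.
\end{lemma}
\begin{proof}
Suppose that all these values are nonzero squares. Write $s=p^{\gcd(k,m)}$, $q=s^e$ and $M=1+s+\dots+s^{e-1}$, where $e\ge2$. The elements $z=w^{1-p^k}$ form the subgroup $G$ of order $M$ of $\mathbb F_q^*$, and for $z\in G$,
\[1=(1-\delta z^2)^\frac{q-1}2=\prod_{i=0}^{e-1}\bigl(1-\delta^{s^i}z^{2s^i}\bigr)^\frac{s-1}2.\]
Each exponent in the expanded product is less than $q$ and has only even digits in base $s$. If it is congruent to $s-1$ modulo $M$, then it equals $s-1+jM$ with $0\le j\le s-2$. Assume $e\ge3$. For $j\ge1$ the three lowest digits of this number are $j-1$, $j+1$ and $j$, which are not all even. So only $j=0$ contributes, and comparing the coefficients of $z^{s-1}$ on $G$ gives $(-\delta)^{(s-1)/2}=0$, which is false. Thus $e=2$, $m=2k$ and $s=p^k$.

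The hypothesis says that the additive map $T(\xi)=\xi^s-\delta\xi$ on $\mathbb F_q$ sends nonzero squares to nonzero squares. If $T$ were bijective, it would also send non-squares to non-squares. Then $T(\xi)/\xi=z-\delta$ would be a nonzero square for all $z=\xi^{s-1}\in G$, and its norm $(z-\delta)(z^{-1}-\delta^s)$ would be one of the $\frac{s-1}2$ nonzero squares of $\mathbb F_s$. This is impossible, because each value is taken at most twice and $|G|=s+1$. Hence $T$ has a nonzero root, that is, $\delta^{s+1}=1$.

Both sides of the asserted equivalence therefore imply $q=s^2$ and $\delta^{s+1}=1$ with $s=p^k$, so we may assume this. The nonzero roots of $T$ have quadratic character $\xi^{(q-1)/2}=\delta^{(s+1)/2}$. Since $T(\xi)^s=-\delta^{-1}T(\xi)$, the nonzero values of $T$ have quadratic character $(-\delta)^{-(s+1)/2}$. Thus $T$ sends nonzero squares to nonzero squares if and only if $\delta^{(s+1)/2}=-1$ and $(-1)^{(s+1)/2}=-1$.
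\end{proof}

\begin{theorem}[{\cite[Theorem 4]{cm}}]
Let $0<k<m$, and let $b,c\in\mathbb F_{q^2}$ satisfy $\Delta=\N(b)-\N(c)\ne0$. Put $\ell(x)=(bx^q+cx)^{p^k}$. Then $x^{q+1}+\ell(x^2)$ is planar on $\mathbb F_{q^2}$ exactly when
\[m=2k,\qquad p^k\equiv1\pmod4,\qquad\N(b-c^q)^\frac{p^k+1}2=-\Delta^{p^k+1}.\]
\end{theorem}
\begin{proof}
We follow the reduction in \cite{cm}. With $a=\frac12$ and $u=xy$, condition \eqref{criterion} reads $\Tr(ux^{q-1})\ne-2\ell(u)$, where $ux^{q-1}$ runs through the elements of norm $\N(u)$. For $\ell(u)\in\mathbb F_q$, no element has trace $-2\ell(u)$ and norm $\N(u)$ precisely when $x^2+2\ell(u)x+\N(u)$ has two distinct roots in $\mathbb F_q$, that is, when $\ell(u)^2-\N(u)$ is a nonzero square. The $\mathbb F_q$-linear bijection $bx^q+cx$ sends $u_0=(b-c^q)/\Delta$ to $1$, so $\ell^{-1}(\mathbb F_q)=u_0\mathbb F_q$. For $u=u_0w$ with $w\in\mathbb F_q^*$ we have $\ell(u)^2-\N(u)=w^{2p^k}-\N(u_0)w^2$, and Lemma \ref{squares} applies with $\delta=\N(b-c^q)/\Delta^2$.
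\end{proof}

\subsection{Cubic Extensions}\label{cubic}

Now let $n=3$. The main theorem follows from one lemma on products of two traces.

\begin{lemma}\label{product}
Let $u\in\mathbb F_{q^3}^*$ and $t\in\mathbb F_q$. The equation $\Tr(x)\Tr(u/x)=t$ has no solution $x\in\mathbb F_{q^3}^*$ if and only if $u=t$.
\end{lemma}
\begin{proof}
If $u=t$, then for every $x\in\mathbb F_{q^3}^*$,
\[\Tr(x)\Tr(u/x)-t=u\,\frac{(x+x^q)(x^q+x^{q^2})(x^{q^2}+x)}{\N(x)}=u\,\frac{\N(x+x^q)}{\N(x)}.\]
This is nonzero, because $x^q=-x$ would give $x=x^{q^3}=-x$.

Conversely, suppose that there is no solution. Take any $\theta\in\mathbb F_{q^3}\setminus\mathbb F_q$, put $D=(\theta-\theta^q)(\theta-\theta^{q^2})$, and define $\varphi\colon\mathbb F_q\to\mathbb F_q$ by
\[\varphi(s)=\Tr\left(\frac{uD}{\theta-s}\right)-ts.\]
By Lagrange interpolation at $\theta,\theta^q,\theta^{q^2}$, a quadratic polynomial $g$ over $\mathbb F_q$ has leading coefficient $\Tr(g(\theta)/D)$. So for distinct $r,s\in\mathbb F_q$, the element $x=(\theta-r)(\theta-s)/D$ has trace $1$, and
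\[\frac{\varphi(r)-\varphi(s)}{r-s}=\Tr\left(\frac{uD}{(\theta-r)(\theta-s)}\right)-t=\Tr(x)\Tr(u/x)-t\ne0.\]
Hence $\varphi$ permutes $\mathbb F_q$. The elements of $\mathbb F_q$ add up to zero, and the logarithmic derivative of $X^q-X=\prod_{s\in\mathbb F_q}(X-s)$ gives $\sum_{s\in\mathbb F_q}(\theta-s)^{-1}=(\theta-\theta^q)^{-1}$. Therefore
\[0=\sum_{s\in\mathbb F_q}\varphi(s)=\Tr\left(\frac{uD}{\theta-\theta^q}\right)=\Tr\bigl(u(\theta-\theta^{q^2})\bigr)=\Tr\bigl((u-u^q)\theta\bigr).\]
The elements $\theta\notin\mathbb F_q$ span $\mathbb F_{q^3}$ and the trace form is nondegenerate, so $u=u^q$.

Now $\tau=t/u$ lies in $\mathbb F_q$. Assume $\tau\ne1$, and consider the $q-1$ cubics
\[X^2(X-1)+c(\tau X-1),\qquad c\in\mathbb F_q^*.\]
None of them vanishes at $0$ or $1$. Each of the other $q-2$ elements of $\mathbb F_q$ is a root of at most one of them, since $X^2(X-1)$ is nonzero there. So one of the cubics has no root in $\mathbb F_q$, and is the minimal polynomial of some $x\in\mathbb F_{q^3}^*$. Its coefficients show that $\Tr(x)=1$ and $\Tr(1/x)=c\tau/c=\tau$. Then $\Tr(x)\Tr(u/x)=t$, a contradiction. Hence $u=t$.
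\end{proof}

\begin{theorem}[{\cite[Theorem 9]{cm}}]\label{main}
Let $a\in\mathbb F_{q^3}^*$, and write an arbitrary linearized polynomial over $\mathbb F_{q^3}$ as $\ell(x)=\sum_{i=0}^{m-1}\sum_{j=0}^2b_{ij}x^{p^iq^j}$. The function $f(x)=\Tr(ax^{q+1})+\ell(x^2)$ is planar on $\mathbb F_{q^3}$ exactly when $\ell$ is a permutation of $\mathbb F_{q^3}$ and
\begin{equation}\label{coefficients}
\sum_{j=0}^2b_{0j}a^{2q^{j+1}}=\N(a),\qquad\sum_{j=0}^2b_{ij}a^{2p^iq^{j+1}}=0\quad(0<i<m).
\end{equation}
\end{theorem}
\begin{proof}
Put $L(x)=\ell(a^{2q}x)/\N(a)$. Then $f(a^qx)/\N(a)=\Tr(x^{q+1})+L(x^2)$, and this function is planar if and only if $f$ is. Since $\Tr(x^qy+xy^q)=\Tr(x)\Tr(y)-\Tr(xy)$, condition \eqref{criterion} for it becomes
\[\Tr(x)\Tr(u/x)\ne\Tr(u)-2L(u)\qquad\text{for all }u,x\in\mathbb F_{q^3}^*.\]
By Lemma \ref{product}, this holds if and only if every $u\in L^{-1}(\mathbb F_q)$ satisfies $u=\Tr(u)-2L(u)$, or equivalently, $u\in\mathbb F_q$ and $L(u)=u$. By \eqref{size}, that means that $L^{-1}(\mathbb F_q)=\mathbb F_q$ and $L$ is the identity on $\mathbb F_q$. As $L^{-1}(\mathbb F_q)$ contains the kernel of $L$, we conclude that $f$ is planar if and only if $L$ is bijective and fixes $\mathbb F_q$ pointwise.

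Finally, $L$ is bijective if and only if $\ell$ is, and for $w\in\mathbb F_q$,
\[\N(a)L(w)=\sum_{i=0}^{m-1}\Biggl(\sum_{j=0}^2b_{ij}a^{2p^iq^{j+1}}\Biggr)w^{p^i}.\]
The right side has degree less than $q$ in $w$, so it agrees with $\N(a)w$ on $\mathbb F_q$ exactly when \eqref{coefficients} holds.
\end{proof}

\section{Non-existence on Extensions of Higher Degree}\label{high}

Let $n\ge4$. At the end of \cite{cm} it is suggested that $\Tr(Ax^{q-1}+Bx^{1-q})$ takes every value in $\mathbb F_q$ whenever $AB\ne0$. We prove this by examining one coefficient of a $(q-1)$-st power. The method is that of Hermite's criterion, and Hou, \"Ozbudak and Zhou (\cite{hoz}) have applied it to functions $\Tr(L(x)/x)$ with $L$ linear over $\mathbb F_q$. The point here is to find an exponent that arises in only one way. Write $q=2h+1$ and $M=\frac{q^n-1}{q-1}$.

\begin{lemma}\label{digits}
If integers $e_0,\dots,e_{n-1}$ satisfy $\sum_i|e_i|\le2h$ and $\sum_ie_iq^i\equiv h-hq^2\pmod M$, then $(e_0,\dots,e_{n-1})=(h,0,-h,0,\dots,0)$.
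\end{lemma}
\begin{proof}
Read subscripts modulo $n$. Let $d_i=e_i-e_{i-1}$, and let $\delta_i$ be the corresponding differences of the claimed solution. Thus $(\delta_0,\delta_1,\delta_2,\delta_3)=(h,-h,-h,h)$, and any other $\delta_i$ is zero. Multiplying the given congruence by $1-q$ shows that $q^n-1$ divides $\sum_i(d_i-\delta_i)q^i$. This remains true after a cyclic shift of the coefficients, so the numbers
\[c_i=\frac1{q^n-1}\sum_{j=1}^n(d_{i+j}-\delta_{i+j})q^{j-1}\]
are integers. They satisfy $d_i=\delta_i+qc_i-c_{i-1}$, and summing over $i$ gives $\sum_ic_i=0$. Since $|\delta_i|\le h$,
\begin{equation}\label{carry}
|d_i|\ge|\delta_i+qc_i|-|c_{i-1}|\ge|\delta_i|+|c_i|-|c_{i-1}|.
\end{equation}
The left sides add up to at most $4h$ and the right sides to exactly $4h$, so equality holds throughout.

The second equality in \eqref{carry} forces $c_i=0$ or $\delta_i=-hc_i$. Hence $c_0,c_3\in\{0,-1\}$, $c_1,c_2\in\{0,1\}$, and any other $c_i$ is zero. The first equality forces $c_{i-1}(\delta_i+qc_i)\ge0$. Hence $c_1=1$ implies $c_2=1$, and $c_2=1$ implies $c_3=0$. As $\sum_ic_i=0$, it follows that $c_1=c_3=0$. Then
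\[2h+|c_0|+|c_2|=|d_0|+|d_2|\le|e_{n-1}|+|e_0|+|e_1|+|e_2|\le2h,\]
so all $c_i$ vanish and $d_i=\delta_i$ for all $i$. Therefore $(e_i)=(j+h,j,j-h,j,\dots,j)$ for an integer $j$, and $2h\ge\sum_i|e_i|\ge2h+(n-2)|j|$ gives $j=0$.
\end{proof}

\begin{proposition}\label{onto}
Let $n\ge4$, $A,B\in\mathbb F_{q^n}^*$ and $t\in\mathbb F_q$. Then $\Tr(Ax^{q-1}+Bx^{1-q})=t$ for some $x\in\mathbb F_{q^n}^*$.
\end{proposition}
\begin{proof}
The elements $z=x^{q-1}$ form a group $G$ of order $M$. If there is no solution, then
\[\Biggl(\sum_{i=0}^{n-1}\bigl(A^{q^i}z^{q^i}+B^{q^i}z^{-q^i}\bigr)-t\Biggr)^{2h}=1\qquad\text{for all }z\in G.\]
A term of the expansion has exponent $\sum_ie_iq^i$, where $e_i$ is the number of factors $z^{q^i}$ minus the number of factors $z^{-q^i}$, so that $\sum_i|e_i|\le2h$. By Lemma \ref{digits}, this exponent is congruent to $h-hq^2$ modulo $M$ only if $h$ of the factors are $Az$ and the other $h$ are $B^{q^2}z^{-q^2}$. The lemma also shows that $h-hq^2\not\equiv0\pmod M$. Comparing coefficients on $G$ yields
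\[\binom{q-1}hA^hB^{hq^2}=0.\]
This is a contradiction, since $\binom{q-1}h\equiv(-1)^h\pmod p$.
\end{proof}

\begin{corollary}
If $n\ge4$, then no function $\Tr(ax^{q+1})+\ell(x^2)$ with $a\in\mathbb F_{q^n}^*$ and $\ell$ linearized is planar on $\mathbb F_{q^n}$.
\end{corollary}
\begin{proof}
By \eqref{size}, some $u\ne0$ has $\ell(u)\in\mathbb F_q$. Proposition \ref{onto} with $A=au$, $B=au^q$ and $t=-2\ell(u)$ gives an $x$ such that the pair $(x,u/x)$ violates \eqref{criterion}.
\end{proof}

We close with two remarks. By Theorem \ref{main} and the corollary, $n=2$ is the only degree $n\ge2$ in which the planar functions of this class have not been listed explicitly. Also, the proof of the ``only if'' part of Lemma \ref{product} is valid for every prime power $q>2$. In even characteristic $\Tr(1)=1$, so for even $q>2$ every element of $\mathbb F_{q^3}^*$ is a product of two elements of trace one, as anticipated in \cite[Section 3]{svv}.

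\end{document}
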